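\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\wZ}{\widetilde Z}
\newcommand{\wC}{\widetilde C}
\newcommand{\wN}{\widetilde N}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}

\title[Pseudofinite groups of dimension $3$, by counting]{Pseudofinite groups of dimension at most three, by counting tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karhum\"aki and Wagner showed that a pseudofinite group of additive and fine dimension $3$ is either soluble-by-finite or, up to a finite kernel and finite index, $\PSL_2(F)$ for a pseudofinite field $F$. Their proof avoids the full classification of finite simple groups, but uses the Feit--Thompson Theorem, the classification of simple groups of $2$-rank $2$ and Bender's theorem on strongly embedded subgroups. We give a short proof which needs none of these. It rests on the class equation, and from finite algebra it otherwise takes only the theorems of Sylow and Wedderburn.
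\end{abstract}

\maketitle

\section{Introduction}
An infinite group or field is \emph{pseudofinite} if it is a model of the first-order theory of finite groups or finite fields. Wilson \cite{Wilson} deduced from the classification of finite simple groups (CFSG) that the simple pseudofinite groups are, up to elementary equivalence, the simple groups of Lie type over pseudofinite fields.

When definable sets carry a dimension and the dimension of the group is small, one hopes to manage without CFSG. Following Elwes and Ryten \cite{ER}, this was studied by Elwes, Jaligot, Macpherson and Ryten \cite{EJMR} for the SU-rank of a supersimple theory $T$ such that $T^{\rm eq}$ eliminates $\exists^\infty$. They proved that pseudofinite groups of rank $2$ are soluble-by-finite, but needed CFSG to recognise $\PSL_2$ in rank $3$; see also \cite{Macpherson}. Karhum\"aki and Wagner \cite{KW} removed this dependence, in the wider setting of the finite-dimensional groups of \cite{Wagner2020} (defined in Section~\ref{sec:dim}). We give a simpler proof of their theorem.

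\begin{theorem}[{\cite[Theorem 1.1]{KW}}]\label{th:main}
Suppose that $G$ is a pseudofinite group of dimension $3$, for an additive and fine finite dimension, and that $G$ is not soluble-by-finite. Then $\wZ(G)$ is finite, and some definable subgroup of finite index in $G/\wZ(G)$ is isomorphic to $\PSL_2(F)$ for a pseudofinite field $F$.
\end{theorem}

The proof shows more precisely that $G/\wZ(G)$ is definably isomorphic to $\PSL_2(F)$ or to $\PGL_2(F)$. We do not assume the results in dimensions $1$ and $2$, but obtain them on the way.

\begin{theorem}[{\cite{Wagner-preprint}, \cite[Theorem 1.2]{KW}}]\label{th:two}
A pseudofinite group of dimension $2$, for an additive and fine finite dimension, is soluble-by-finite. Unless it is finite-by-abelian-by-finite, it has a definable normal subgroup of dimension $1$.
\end{theorem}

The proof in \cite{KW} gets involutions from the Feit--Thompson Theorem. It then analyses their centralisers until either the classification of simple groups of $2$-rank $2$ (Gorenstein--Walter, Alperin--Brauer--Gorenstein, Lyons) or Bender's theorem applies, and uses a theorem of Ellers and Gordeev for definability. We replace all of this by one count, Lemma~\ref{lemma:count}. The main term of the class equation is a standard rational multiple of $|G|$, and this forces the smaller terms to cancel \emph{exactly}. The resulting identity settles dimensions $1$ and $2$, and in dimension $3$ it produces a subgroup $B$ of dimension $2$. Applied once more, it shows that $G$ is $2$-transitive on $G/B$, and the action can then be written down.

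Several ingredients are borrowed. Counting in a group partitioned by subgroups is a classical device \cite{Dickson,BSW}, and we claim no novelty for its use in dimension $2$; compare \cite{ER,EJMR}. For $\PSL_2$ our identity is Steinberg's equality between the number of unipotent elements and the number of maximal tori \cite{Steinberg}. The field comes from the usual Schur--Zilber argument, as in \cite{Wagner2020,Zou,KW}. The initial reduction, and the description of $B$ as an affine group modulo its finite almost centre, follow \cite{KW}, although we prove what we need. The last step is in the spirit of Zassenhaus \cite{Zassenhaus}.

For primitive actions on one-dimensional sets, Zou \cite{Zou} recognises $\PSL_2$ by means of CFSG, assuming chain and minimality conditions in place of fineness. Our count depends on fineness, so we ask:

\begin{question}
Can a counting argument replace CFSG in \cite{Zou}?
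\end{question}

Section~\ref{sec:background} lists everything we quote, and Section~\ref{sec:proofs} contains the proofs.

\section{Background results}\label{sec:background}
Throughout, \emph{definable} means interpretable with parameters.

\subsection{Results from algebra}
We use Sylow's theorems, Wedderburn's theorem that finite division rings are commutative, and the elementary fact that the class of soluble-by-finite groups is closed under extensions. We also need the following.

\begin{fact}[B.~H.~Neumann \cite{Neumann}]\label{fact:Neumann}
A group whose conjugacy classes are finite of bounded size has finite derived subgroup.
\end{fact}

\subsection{Commensurability}
For subgroups $H,K$ of a group $G$, write $H\lesssim K$ ($H$ is \emph{almost contained} in $K$) if $|H:H\cap K|$ is finite, and $H\simeq K$ (they are \emph{commensurable}) if also $K\lesssim H$. Put
$$\wN_G(H)=\{g\in G:H^g\simeq H\},\qquad \wC_G(H)=\{g\in G:H\lesssim C_G(g)\}.$$
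These subgroups depend only on the commensurability class of $H$. The first contains $H$, and contains the second as a normal subgroup.

The \emph{almost centre} $\wZ(G)=\wC_G(G)$ is the union of the finite conjugacy classes. So it contains every finite subgroup whose normaliser has finite index, and if it is finite then $G/\wZ(G)$ has trivial almost centre.

\begin{fact}[Schlichting; see {\cite[Theorem 4.2.4]{Wagner2000}}]\label{fact:Schlichting}
Let $H\leqslant K$ be definable groups such that the indices $|H:H\cap H^g|$, for $g\in K$, have a finite bound. Then $H$ is commensurable with a definable normal subgroup of $K$.
\end{fact}

\subsection{Finite-dimensional groups}\label{sec:dim}
A structure is \emph{finite-dimensional} \cite{Wagner2020} if each non-empty definable set $X$ in a model of its theory has a dimension $\dim X\in\mathbb N$, subject to these rules. The dimension depends only on the defining formula and the type of the parameters; finite sets have dimension $0$; $\dim(X\cup Y)=\max\{\dim X,\dim Y\}$; and $\dim X\geqslant\dim Y+d$ if there is a definable surjection $X\to Y$ whose fibres have dimension at least $d$. The dimension is \emph{fine} if sets of dimension $0$ are finite. It is \emph{additive} if $\dim(a,b/C)=\dim(a/b,C)+\dim(b/C)$, where $\dim(a/C)$ is the least dimension of a $C$-definable set containing $a$.

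We use only two properties of an additive and fine dimension.
\begin{enumerate}
\item[(D1)] If $H\leqslant K$ are definable groups, then $\dim K=\dim H+\dim(K/H)$ \cite[Remark 1.4]{Wagner2020}. Hence $|K:H|$ is finite exactly when $\dim H=\dim K$, and $\dim(H_1\cap H_2)\geqslant\dim H_1+\dim H_2-\dim K$ for definable $H_1,H_2\leqslant K$.
\item[(D2)] If all classes of a definable equivalence relation on a set of dimension $1$ are infinite, then there are finitely many classes, since the quotient has dimension~$0$.
\end{enumerate}
In particular, two definable subgroups of dimension $1$ are commensurable or have finite intersection.

\subsection{Pseudofinite groups}\label{sec:pf}
A pseudofinite group is elementarily equivalent to an $\aleph_1$-saturated ultraproduct $\mathcal M$ of finite groups. \emph{From here to the end of Section~\ref{sec:identification}, we fix such an $\mathcal M$ with an additive and fine finite dimension, and $G$ is a group definable in $\mathcal M$.} (If the dimension comes from an expansion of the group, the Keisler--Shelah Theorem lets us take for $\mathcal M$ the group reduct of an ultrapower of that expansion. Properties (D1) and (D2) pass to the reduct.)

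A definable set $X$ is an ultraproduct of finite sets. It therefore has a size $|X|$ in the corresponding ultrapower of $\mathbb N$, and $|X|$ is a standard integer exactly when $X$ is finite. By \L o\'s' Theorem, the usual rules of counting and divisibility apply to these sizes. \emph{Compactness} refers to the $\aleph_1$-saturation of $\mathcal M$.

The next lemma is well known; compare \cite[Section 2.3]{KW}.

\begin{lemma}\label{lemma:uniform}
Let $H\leqslant G$ be definable, and let $(K_a)$ be a uniformly definable family of subgroups of $G$. Then the finite values of $|H:H\cap K_a|$ are bounded. Consequently $\wN_G(H)$ and $\wC_G(H)$ are definable, and $\wZ(H)$ has finite derived subgroup.
\end{lemma}
\begin{proof}
Otherwise, for each $n$ we can intersect $H$ successively with $\dim H+1$ of the $K_a$ so that each step has finite index at least $n$. By compactness there is such a chain in which each step has infinite index, against (D1). For the last sentence, apply this to the conjugates of $H$ and to the centralisers of elements, and use Fact~\ref{fact:Neumann}.
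\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}
A \emph{torus} of $G$ is a definable subgroup $A$ of dimension $1$ such that $A=\wC_G(A)$ and $|N_G(A):A|$ is finite. For a torus $A$ we have $\wN_G(A)=N_G(A)$. Two tori with infinite intersection are commensurable, and hence equal.

\subsection{The counting lemma and its first consequences}

\begin{lemma}\label{lemma:count}
Let $Y\subseteq G$ be definable and invariant under conjugation, with $|Y|/|G|$ infinitesimal. Assume that
\begin{enumerate}[(a)]
\item every torus has finite intersection with $Y$;
\item for $x\notin Y$, the group $C_G(x)$ is finite or commensurable with a torus.
\end{enumerate}
Then there are finitely many conjugacy classes of tori, possibly none. If $A_1,\dots,A_s$ represent them, then
$$|Y|=\sum_{j=1}^s|G:N_G(A_j)|\cdot|A_j\cap Y|\qquad\text{and}\qquad\sum_{j=1}^s\frac1{|N_G(A_j):A_j|}\leqslant1.$$
\end{lemma}
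\begin{proof}
Let $R$ be the set of $x\notin Y$ with infinite centraliser; it is a countable intersection of definable sets. For $x\in R$, the group $A(x)=\wC_G(C_G(x))$ contains $x$, and is a torus by (b). Conversely, if a torus $A$ contains $x\notin Y$, then $A\lesssim C_G(x)$, so $x\in R$ and $A=A(x)$. Thus the sets $A\setminus Y$, which are non-empty by (a), partition $R$.

For $x\notin Y$ and $y\in G$, the group $C_G(x,y)$ has finite order or finite index in $C_G(x)$, because $\dim C_G(x)\leqslant 1$. By compactness, there is an integer $n$ such that the order or the index is always at most $n$. Hence
$$A(x)=\{y\in G:|C_G(x,y)|>n\}\quad\text{for all }x\in R.$$
Compactness now gives an integer $m$ with $|N_G(A(x)):A(x)|\leqslant m$ for all $x\in R$. So for each torus $A$, the conjugates of $A\setminus Y$ cover at least $|G|/(2m)$ elements, and there are at most $2m$ classes of tori.

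It follows that $R$ is definable. By compactness again, the finite centralisers of the elements outside $R\cup Y$ have bounded order. These elements therefore form finitely many conjugacy classes, say of sizes $|G|/c_1,\dots,|G|/c_t$. Now
$$|G|=|Y|+\sum_j|G:N_G(A_j)|\,\bigl(|A_j|-|A_j\cap Y|\bigr)+\sum_i\frac{|G|}{c_i},$$
that is,
$$1-\sum_j\frac1{|N_G(A_j):A_j|}-\sum_i\frac1{c_i}=\frac{|Y|}{|G|}-\sum_j\frac{|A_j\cap Y|}{|N_G(A_j)|}.$$
The left side is a standard rational number and the right side is infinitesimal. So both are zero.
\end{proof}

\begin{corollary}\label{cor:exists}
If $G$ is infinite and $\wZ(G)=1$, then some $x\neq1$ has an infinite centraliser which is commensurable with no torus.
\end{corollary}
\begin{proof}
Otherwise Lemma~\ref{lemma:count} applies to $Y=\{1\}$ and gives $1=\sum_j|G:N_G(A_j)|$. So there is a normal torus $A$. It has finite index, whence $A=\wC_G(A)=\wZ(G)=1$, which is absurd.
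\end{proof}

\begin{lemma}\label{lemma:one}
Let $D\leqslant G$ be definable of dimension $1$. Then $\wZ(D)$ has finite index in $D$. If moreover $\dim\wN_G(D)=1$, then $\wC_G(D)$ is a torus commensurable with $D$.
\end{lemma}
\begin{proof}
If $\wZ(D)$ were finite, then $D/\wZ(D)$ would have dimension $1$ and trivial almost centre. All its non-trivial elements would have finite centralisers, against Corollary~\ref{cor:exists}. The second statement follows from $\wZ(D)\leqslant\wC_G(D)\leqslant\wN_G(D)$.
\end{proof}

\begin{lemma}\label{lemma:affine}
Suppose that $\dim G=2$ and $\wZ(G)=1$. Then there are a definable field $F$ of dimension $1$ and a definable subgroup $H$ of finite index in $F^\times$ such that $G$ is definably isomorphic to the affine group $F^+\rtimes H$.
\end{lemma}
\begin{proof}
Let $D$ be a centraliser given by Corollary~\ref{cor:exists}; it has dimension $1$. By Lemma~\ref{lemma:one}, the group $M=\wN_G(D)$ has finite index in $G$, and its normal subgroup $V=\wC_G(D)$ almost contains $D$. By Lemma~\ref{lemma:uniform}, there is an integer $n$ such that each element of $V$ commutes with at least $|D|/n$ elements of $D$. Counting commuting pairs, we find $1\neq d\in D$ which commutes with at least $|V|/(2n)$ elements of $V$. So $V\lesssim C_G(d)$, and $\dim V=1$. Thus $V\simeq D$ and $V=\wC_G(V)$. The derived subgroup of $V=\wZ(V)$ is finite and normalised by $M$, hence trivial.

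Suppose that $V^g\neq V$. Then $V^g\not\simeq V$, so $V\cap V^g$ is finite; being normalised by $M\cap M^g$, it is trivial. It contains $[V\cap M^g,V^g\cap M]$, so the infinite group $V\cap M^g$ lies in $\wC_G(V^g)=V^g$, a contradiction. Therefore $V$ is normal, and $H=G/V$ acts faithfully on it. By Lemma~\ref{lemma:one}, $H_0=\wZ(H)$ has finite index in $H$.

Write $V$ additively. Let $F$ be the ring of those definable endomorphisms of $V$ which centralise some subgroup of finite index in $H$; it contains $H_0$. The kernel and the image of $r\in F$ have normalisers of finite index in $G$. One of them is finite by (D1), and hence trivial. So a non-zero $r$ is injective, and then bijective by counting. Thus $F$ is an infinite division ring.

The orbits of $H_0$ on $V\setminus\{0\}$ are infinite, so by (D2) there are finitely many. Hence the $F$-vector space $V$ has finitely many lines, and must be a single line. So $F^\times$ acts regularly on $V\setminus\{0\}$, and is a finite union of cosets of $H_0$. It follows that $F$ is definable, of dimension $1$. It is commutative by the theorems of Wedderburn and \L o\'s.

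The finite group $H/H_0$ acts on $F$ by conjugation. Its fixed field is definable and infinite, so has finite index in $F^+$, and therefore equals $F$. In particular $H$ centralises $H_0$, so $H\leqslant F^\times$. Finally, an element $g\in G\setminus V$ acts on $V$ as a scalar other than $1$. So $V$ acts regularly by conjugation on the coset $gV$, which contains $g^G$. Hence $G=V\rtimes C_G(g)$.
\end{proof}

\subsection{The identification lemma}\label{sec:identification}
Throughout this section we assume:
\begin{equation}\tag{$*$}
\begin{gathered}
\dim G=3,\quad \wZ(G)=1,\quad\text{and}\quad \dim\wN_G(D)\leqslant2\\
\text{for every definable $D\leqslant G$ of dimension $1$ or $2$.}
\end{gathered}
\end{equation}
A \emph{Borel subgroup} is a group $B=\wN_G(L)$, where $L\leqslant G$ is definable of dimension~$2$. Such $L$ exist, by Corollary~\ref{cor:exists} and Lemma~\ref{lemma:one}. By $(*)$, $L$ has finite index in $B$, so $B=\wN_G(B)=N_G(B)$. Thus $B$ has infinitely many conjugates. Distinct Borel subgroups are not commensurable, so by (D1) they meet in dimension $1$.

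\begin{lemma}\label{lemma:meet}
The intersection $D$ of two distinct Borel subgroups $B,B'$ is commensurable with a torus.
\end{lemma}
\begin{proof}
If not, $M=\wN_G(D)$ has dimension $2$ by Lemma~\ref{lemma:one}. By symmetry we may assume that $M\not\simeq B'$, so that $M\cap B'\simeq D$. Choose $g\in B'\setminus M$. Then $D$ and $D^g$ are non-commensurable subgroups of $B'$. For $e\in M\cap M^g$, both are almost contained in $B'\cap B'^e$, which must therefore have dimension $2$. So $e\in N_G(B')=B'$. Hence
$$M\cap M^g\leqslant(M\cap B')\cap(M\cap B')^g.$$
The left side is infinite by (D1), whereas the right side is finite since $D\not\simeq D^g$.
\end{proof}

For a Borel subgroup $B$, put $Z_B=\wZ(B)$. If $B'$ is another one, then $Z_B$ lies in the torus $A=\wC_G(B\cap B')$. Since $B$ normalises $Z_B$ and $\dim \wN_G(A)=1$, the group $Z_B$ is finite. Lemma~\ref{lemma:affine}, applied to $B/Z_B$, gives an affine action of $B$ on a field $F_B$, with kernel $Z_B$. Let $U_B$ consist of the elements acting as translations; it is the preimage of the derived subgroup of $B/Z_B$. Let $T_a\leqslant B$ be the stabiliser of $a\in F_B$. Each element of $B\setminus U_B$ lies in exactly one $T_a$, and $U_B\cap T_a=Z_B$. As $T_a/Z_B$ is abelian, $T_a$ is contained in $A_a=\wC_G(T_a)$.

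We write $q=|F_B|$ and $z=|Z_B|$, and call a torus \emph{split} if it is almost contained in a Borel subgroup.

\begin{lemma}\label{lemma:Borel}
Let $B\neq B'$ be Borel subgroups.
\begin{enumerate}
\item\label{B1} The tori almost contained in $B$ are the $A_a$, for $a\in F_B$. They are distinct, and conjugate under $B$. Exactly one $A_a$ is almost contained in $B'$, and for this $a$ we have $B\cap B'\leqslant T_a$.
\item\label{B2} All split tori are conjugate, and so are all Borel subgroups. There is a finite $k\geqslant1$ such that each split torus is almost contained in exactly $k+1$ Borel subgroups. The number of Borel subgroups is $v=1+kq$.
\item\label{B3} $U_B\cap B'=1$, and $z$ divides $k$.
\item\label{B4} If $x\in T_a\setminus Z_B$, then $C_G(x)\simeq A_a$.
\item\label{B5} If $A$ is a torus with $A\cap B\neq1$, then $A\lesssim B$ and $A\cap U_B=Z_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
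(\ref{B1}) Let $D\leqslant B$ be definable and commensurable with a torus. Then $D\not\simeq U_B$, because $B$ normalises $U_B$. So $D\cap U_B$ is finite, and $D$ has infinite image in $F_B^\times$. A non-trivial translation therefore has infinitely many conjugates under $D$, whence $D\cap U_B\leqslant Z_B$. Thus $D$ acts on $F_B$ as an abelian group, and it fixes the unique fixed point $a$ of any element of $D\setminus Z_B$. So $D$ is a subgroup of finite index in $T_a$.

This applies to $D=B\cap B'$ by Lemma~\ref{lemma:meet}, and to $D=A\cap B$ for any torus $A\lesssim B$. The statement follows, since the $T_a$ are conjugate under $B$ and any two of them meet in $Z_B$.

(\ref{B2}) Any two Borel subgroups almost contain a common torus, so the split tori are conjugate by (\ref{B1}). Let $X$ be the conjugacy class of $B$, and let $A$ be a split torus. By (\ref{B1}), $N_G(A)$ is transitive on the members of $X$ which almost contain $A$. As $N_G(A)\simeq A$, their number is finite, say $k+1$. Sorting the members of $X\setminus\{B\}$ by the torus they share with $B$, we get $|X|=1+kq$. In particular $k\geqslant1$.

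If $B'\notin X$, sort the members of $X$ by the torus they share with $B'$. This gives $(k+1)|F_{B'}|=|X|=1+k|F_B|$, so $|F_{B'}|<|F_B|$. By symmetry also $|F_B|<|F_{B'}|$, a contradiction.

(\ref{B3}) Suppose that $1\neq u\in U_B\cap B'$. Then $u\in Z_B$ by (\ref{B1}), so $C_G(u)\simeq B$, and hence $u\notin Z_{B'}$. Thus $u$ fixes at most one point of $F_{B'}$. By (\ref{B1}) applied to $B'$, all Borel subgroups containing $u$ almost contain the same torus, so there are finitely many of them. But they include $B'^c$ for all $c\in C_B(u)$, and these are infinite in number because $\dim C_B(u)=2>\dim(B\cap B')$. Therefore $U_B\cap B'=1$.

It follows that $Z_B\leqslant A_0$ acts freely on the $k$ Borel subgroups other than $B$ which almost contain $A_0$. So $z$ divides $k$.

(\ref{B4}) We have $A_a\lesssim C_G(x)$, since $x\in A_a$. If $C_G(x)$ had dimension $2$, then $x$ would lie in the almost centre of the Borel subgroup $\wN_G(C_G(x))$. By (\ref{B3}) this Borel subgroup would be $B$, whereas $x\notin Z_B$.

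(\ref{B5}) Let $1\neq x\in A\cap B$, so that $A\lesssim C_G(x)$. If $x\notin U_B$, then $C_G(x)\lesssim B$ by (\ref{B4}). If $x\in U_B$, then by (\ref{B3}) $B$ is the only Borel subgroup containing $x$, so $C_G(x)\leqslant B$. In both cases $A\lesssim B$, so $A=A_a\geqslant Z_B$ for some $a$. An element of $A\cap U_B$ commutes with some element of $T_a\setminus Z_B$. It therefore fixes $a$, and lies in $Z_B$.
\end{proof}

\begin{lemma}\label{lemma:identification}
Under $(*)$, the group $G$ is definably isomorphic to $\PSL_2(F)$ or $\PGL_2(F)$ for a definable field $F$.
\end{lemma}
\begin{proof}
Let $X$ be the set of Borel subgroups, fix $B\in X$ and put $F=F_B$. By Lemma~\ref{lemma:Borel}(\ref{B2}), we may identify $X$ with the definable set $G/B$, which has dimension $1$ and size $v=1+kq$. Note that $|G|=v|B|$, and that $|B|$ divides $zq(q-1)$. Let $Y$ be the union of the conjugates of $U_B$.

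\begin{claim}\label{claim:number}
Lemma~\ref{lemma:count} applies to $Y$, and the number of non-split tori is
$$\nu=\frac{k^2q(q-1)}{k+1}.$$
\end{claim}
\begin{proofclaim}
The ratio $|Y|/|G|\leqslant|U_B|/|B|$ is infinitesimal. By Lemma~\ref{lemma:Borel}(\ref{B3}) and (\ref{B5}), we have $|Y|=1+v(zq-1)$, a split torus meets $Y$ in $1+(k+1)(z-1)$ elements, and a non-split torus meets $Y$ only in $1$. In particular (a) holds.

For (b), let $x\notin Y$ have infinite centraliser. If $x$ lies in a Borel subgroup, use Lemma~\ref{lemma:Borel}(\ref{B4}). If not, then $\wN_G(C_G(x))$, which contains $x$, has dimension $1$ by $(*)$, and Lemma~\ref{lemma:one} applies.

There are $vq/(k+1)$ split tori, so Lemma~\ref{lemma:count} gives
$$1+v(zq-1)=\frac{vq}{k+1}+vq(z-1)+\nu.$$
Hence
$$\nu=\frac{kvq}{k+1}-(v-1)=\frac{kq\,(v-k-1)}{k+1}=\frac{k^2q(q-1)}{k+1},$$
as claimed.
\end{proofclaim}

\begin{claim}\label{claim:conjugate}
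The non-split tori are conjugate.
\end{claim}
\begin{proofclaim}
As $z$ divides $k$, we have $v\equiv1\pmod{zq}$; also $v\equiv k+1\pmod{q-1}$. So $\gcd(v,|B|)$ divides $k+1$. Let $\ell^e$ be the largest prime power dividing $v$, where $\ell$ and $e$ may be non-standard. It is infinite, since $v$ is. Hence the $\ell$-part of $|B|$ is finite. Let $P$ be a Sylow $\ell$-subgroup of $G$, meaning an ultraproduct of Sylow subgroups of the finite factors; it is infinite.

A non-split torus $A$ acts freely on $X$ by Lemma~\ref{lemma:Borel}(\ref{B5}), with a finite number $d$ of orbits by (D2). So $v=d|A|$, and $|G:A|=d|B|$ has finite $\ell$-part. By Sylow's theorems, some conjugate of $A$ meets $P$ in a subgroup of finite index in $P$. But two tori which almost contain $P$ have infinite intersection, and so are equal.
\end{proofclaim}

\begin{claim}\label{claim:k}
$k=z=1$.
\end{claim}
\begin{proofclaim}
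By Claims~\ref{claim:number} and~\ref{claim:conjugate}, $\nu$ is the index of a subgroup of $G$, so it divides $vzq(q-1)$. Thus $k^2$ divides $(k+1)vz$. Both $k+1$ and $v=1+kq$ are coprime to $k$. So $k^2$ divides $z$, which divides $k$.
\end{proofclaim}

Label $B$ by $\infty$, and label by $a\in F$ the other Borel subgroup which almost contains $A_a$. This identifies $X$ definably with the projective line $F\cup\{\infty\}$. The stabiliser $B$ of $\infty$ acts faithfully, as the group of maps $x\mapsto hx+a$ with $a\in F$ and $h$ in a subgroup $H$ of finite index in $F^\times$. So $G$ is faithful and $2$-transitive on $X$. Choose $w\in G$ exchanging $0$ and $\infty$; then $G=B\cup BwB$. For $c\in F^\times$, let $\mu_c\in\PGL_2(F)$ be the map $x\mapsto c/x$.

\begin{claim}\label{claim:w}
$w=\mu_c$ for some $c$.
\end{claim}
\begin{proofclaim}
The group $N_G(A_0)$ is the stabiliser $T_0\langle w\rangle$ of the set $\{0,\infty\}$. Since there are two classes of tori, the inequality in Lemma~\ref{lemma:count} shows that $N_G(A_0)\neq A_0$. So $w\notin A_0$, which means that the automorphism $\sigma$ induced by $w$ on $T_0\cong H$ has finitely many fixed points. Also $\sigma^2=1$, since $w^2\in T_0$. Therefore $H_1=\{\sigma(h)/h:h\in H\}$ is an infinite definable subgroup, hence of finite index in $F^\times$, and it is inverted by $\sigma$.

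Thus $w(hx)=h^{-1}w(x)$ for $h\in H_1$ and $x\in F^\times$, and $x\cdot w(x)$ is constant on each coset of $H_1$. Let $S$ be the finite set of its values. For each $c\in S$, the maps $w$ and $\mu_c$ agree at infinitely many points. At every point of $X$, the map $w$ agrees with some $\mu_c$ with $c\in S$; so does $w^{-1}$, because $\mu_c^2=1$.

Let $\tau\in B$ be the map $x\mapsto x+1$. Since $w\tau w^{-1}$ moves $\infty$, there are $b,b'\in B$ with
$$w\tau w^{-1}=bwb'.$$
Take any $c\in S$. By the pigeonhole principle, there are $c',c''\in S$ such that $b\mu_cb'$ and $\mu_{c'}\tau\mu_{c''}$ agree at infinitely many points. Both lie in $\PGL_2(F)$, so they are equal. The second fixes $0$, whence $\mu_c(b'(0))=b^{-1}(0)$. As $b'(0)$ and $b^{-1}(0)$ lie in $F$, this says that $c=b'(0)\cdot b^{-1}(0)$. So $S$ has only one element.
\end{proofclaim}

It follows that $G\leqslant\PGL_2(F)$. The subgroups $U_B$ and $wU_Bw^{-1}$ are the images of the upper and lower unitriangular groups, which generate $\PSL_2(F)$. Finally, $|\PGL_2(F):\PSL_2(F)|=|F^\times:(F^\times)^2|\leqslant2$, as in every finite field.
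\end{proof}

\subsection{Proof of Theorem~\ref{th:two}}
\begin{proof}
First let $G$ be any group of dimension $2$ definable in $\mathcal M$. If $\dim\wZ(G)=2$, then $G$ is finite-by-abelian-by-finite by Lemma~\ref{lemma:uniform}, and so soluble-by-finite. If $\dim\wZ(G)=1$, put $N=\wZ(G)$. If $\wZ(G)$ is finite, apply Lemma~\ref{lemma:affine} to $G/\wZ(G)$, and let $N$ be the preimage of its set of commutators, which is $F^+$. In these last two cases $N$ is normal, and both $N$ and $G/N$ have dimension $1$. They are soluble-by-finite by Lemmas~\ref{lemma:one} and~\ref{lemma:uniform}, and hence so is $G$.

For an arbitrary $G$ as in the theorem, choose $\mathcal M\equiv G$. By Lemma~\ref{lemma:uniform}, the finite conjugacy classes of $\mathcal M$ have bounded size. The same bound holds in $G$, so one formula without parameters defines the almost centre in both groups. Thus $N$ too is defined without parameters, and the case distinction passes from $\mathcal M$ to $G$. So does being soluble-by-finite, as $G$ embeds in an ultrapower of $\mathcal M$.
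\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\begin{proof}
Assume first that $G=\mathcal M$. We have seen that all definable groups of dimension at most $2$ are soluble-by-finite. Hence so is any definable group of dimension $3$ with a definable normal subgroup of dimension $1$ or $2$.

Since $G$ is not soluble-by-finite and $\wZ(G)$ is finite-by-abelian, it follows that $\wZ(G)$ is finite. The group $\overline G=G/\wZ(G)$ has dimension $3$ and trivial almost centre, and it is not soluble-by-finite. Let $D\leqslant\overline G$ be definable of dimension $1$ or $2$. By Lemma~\ref{lemma:uniform} and Fact~\ref{fact:Schlichting}, $\wN_{\overline G}(D)$ has a definable normal subgroup commensurable with $D$. So it is soluble-by-finite, and has infinite index in $\overline G$. Thus $\overline G$ satisfies $(*)$. By Lemma~\ref{lemma:identification}, it is definably isomorphic to $\PSL_2(F)$ or $\PGL_2(F)$, and in either group $\PSL_2(F)$ is definable of index at most $2$.

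In general choose $\mathcal M\equiv G$. As in the previous proof, $\mathcal M$ is not soluble-by-finite, and the same formula defines both almost centres. It is a first-order statement that, for some parameters, given formulas define a field $F$ and an isomorphism as above. So this statement holds in $G$. The resulting field is infinite and definable in a pseudofinite group, and is therefore pseudofinite.
\end{proof}

As in \cite{KW}, the simple case follows.

\begin{corollary}
Let $G$ be a non-abelian pseudofinite group of dimension $3$, for an additive and fine finite dimension, with no proper non-trivial definable normal subgroup. Then $G\cong\PSL_2(F)$ for a pseudofinite field $F$.
\end{corollary}
\begin{proof}
If $G$ were soluble-by-finite, some $a\neq1$ would lie in an abelian normal subgroup, and $Z(C_G(a^G))$ would be a non-trivial definable abelian normal subgroup. So Theorem~\ref{th:main} applies. The finite normal subgroup $\wZ(G)$ is trivial, and $G$ has no proper definable subgroup of finite index.
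\end{proof}

\end{document}
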